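\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\om{\omega}
\def\vp{\varphi}
\def\<{\langle}
\def\>{\rangle}
\def\diag{{\rm diag}}
\def\hb{\vrule height0.18cm width0.14cm $\,$}

\title{Minimal periods of brake orbits of reversible semipositive
Hamiltonian systems without index iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of D. Zhang's minimal period
estimates for brake orbits of reversible, semipositive, superquadratic
Hamiltonian systems in $\R^{2n}$. For every $T>0$ we find a
nonconstant $T$-periodic brake orbit $x_T$ of minimal period at least
$T/(n+2-r)$, where $r\ge 1$ is the rank of
$\int_0^{T/2}H''_{22}(x_T(t))\,dt$. This contains Zhang's bound
$T/(2n+2)$ and, for $r=n$, his alternative $\{T,T/2\}$. For even
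Hamiltonians the same argument gives a symmetric brake orbit of minimal
period $T$ or $T/3$. We use no Maslov-type index and no truncation of
the Hamiltonian. The proof rests on one identity for the second
variation and on the finite dimensional linking theorem.
\end{abstract}

\noindent{\bf Key words:} brake orbit, minimal period, semipositive and
reversible, Morse index, Hamiltonian systems.

\section{Introduction and main results}

Write the points of $\R^{2n}$ as $x=(p,q)$ with $p,q\in\R^n$, and put
$J=\begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix}$, $N=\diag(-I_n,I_n)$ and
$L_0=\{0\}\times\R^n$. Our Hamiltonians are reversible:

\smallskip
(H1) $H\in C^2(\R^{2n},\R)$ and $H(Nx)=H(x)$ for all $x$.
\smallskip

\noindent A $T$-periodic {\it brake orbit} is a solution of
\begin{gather}
 \dot x=JH'(x),\label{1.1}\\
 x(-t)=Nx(t),\qquad x(t+T)=x(t),\qquad \forall t\in\R.\label{1.2}
\end{gather}
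It is {\it symmetric} if $x(\R)=-x(\R)$. The study of brake orbits goes
back to Seifert \cite{Se}, and \cite{LLZ} surveys their index theory.

In 1978 Rabinowitz \cite{Ra} found nonconstant $T$-periodic solutions of
(\ref{1.1}), for every $T>0$, under the following conditions.

\smallskip
(H2) There are $\mu>2$ and $r_0>0$ with $0<\mu H(x)\le H'(x)\cdot x$ for
$|x|\ge r_0$.

(H3) $H(x)=o(|x|^2)$ as $x\to0$.

(H4) $H\ge0$.
\smallskip

\noindent He conjectured that $T$ can be prescribed as the minimal
period. Ekeland and Hofer \cite{EH} proved this in 1985 when $H''(x)>0$
for $x\ne0$. In 1999 Fei, Kim and Wang \cite{FKW} obtained the lower
bound $T/(2n)$ in the semipositive case:

\smallskip
(H5) $H''(x)\ge0$ for all $x$.
\smallskip

For strictly convex $H$, Liu \cite{Liu} found brake orbits of minimal
period $T$ or $T/2$. Under (H1)--(H5), Zhang \cite[Theorem 1.1]{Zh} found
a $T$-periodic brake orbit $x_T$ of minimal period at least $T/(2n+2)$.
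He showed that the minimal period is $T$ or $T/2$ if
$\int_0^{T/2}H''_{22}(x_T)\,dt>0$, where $H''_{22}$ is the Hessian in
$q$. (The inequality $|x|\le r_0$ in (H2) of the arXiv version of
\cite{Zh} is a misprint for $|x|\ge r_0$.) Zhou \cite{Zhou} reports that
the first bound was improved to $T/(n+1)$ in the joint work cited there
as [FZZZ22], which we know only through that account. In \cite{Zhou} the
minimal period $T$ itself is reached when $H''_{22}(x)>0$ for all $x\ne0$
and, if $n>1$, the Hessian in $p$ is semipositive along the orbit.

The proofs in \cite{Liu,Zh,Zhou} depend on the iteration theory of
Maslov-type indices. The one in \cite{Zh} uses spectral flow, Bott-type
formulas, the H\"ormander index, splitting numbers and a case analysis of
symplectic normal forms. Our purpose is to show that none of this is
needed for Zhang's theorems. For a $T$-periodic brake orbit $x$, let
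$$ r(x)={\rm rank}\int_0^{T/2}H''_{22}(x(t))\,dt. $$
We number our theorems like the theorems of \cite{Zh} which they imply.

\medskip
\noindent{\bf Theorem 1.1.} {\it Let $H$ satisfy (H1)--(H5) and let
$T>0$. Then (\ref{1.1})--(\ref{1.2}) has a nonconstant solution $x_T$
whose minimal period $T/k$ satisfies
$$ k\le n+2-r(x_T),\qquad\text{and moreover}\quad r(x_T)\ge1. $$
In particular the minimal period is at least $T/(n+1)$, and it is $T$ or
$T/2$ if $\int_0^{T/2}H''_{22}(x_T(t))\,dt>0$.}

\medskip
In the plane convexity can be dropped. This is an elementary phase plane
fact, independent of the rest of the paper and included for completeness.

\medskip
\noindent{\bf Theorem 1.2.} {\it If $n=1$ and $H$ satisfies (H1)--(H4),
then every $T>0$ is the minimal period of a nonconstant brake orbit.}

\medskip
As in \cite{Zh}, we also allow a quadratic term:
\begin{equation}\label{1.3}
 H(x)=\tfrac12B_0x\cdot x+\hat H(x),\qquad B_0=\diag(B_{11},B_{22})\ge0,
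\end{equation}
where $B_{11}$ and $B_{22}$ are symmetric $n\times n$ matrices. Let $m^-$
denote the Morse index of a symmetric matrix or quadratic form, that is,
the largest dimension of a subspace on which it is negative definite. Put
$\om=2\pi/T$ and
$$ M_j=\begin{pmatrix}B_{11}&j\om I_n\\ j\om I_n&B_{22}\end{pmatrix},\qquad
 d=\sum_{j\ge1}\big(n-m^-(M_j)\big),\qquad
 \hat d=\sum_{j\ge1,\ j\ {\rm odd}}\big(n-m^-(M_j)\big). $$
The terms are nonnegative and vanish for $j\om>\|B_0\|$. In particular
$d=\hat d=0$ if $B_0=0$.

\medskip
\noindent{\bf Theorem 1.3.} {\it Let $H$ have the form (\ref{1.3}) with
$\hat H$ satisfying (H1)--(H5), and let $T>0$. Then
(\ref{1.1})--(\ref{1.2}) has a nonconstant solution $x_T$ whose minimal
period $T/k$ satisfies
$$ k\le d+n+2-r(x_T)\le d+n+1. $$}

\noindent{\bf Theorem 1.4.} {\it Let $H$ satisfy (H1)--(H5) and

(H6) $H(-x)=H(x)$ for all $x$.

\noindent Then for every $T>0$ there is a nonconstant symmetric brake
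orbit of minimal period $T$ or $T/3$.}

\medskip
\noindent{\bf Theorem 1.5.} {\it Let $H$ have the form (\ref{1.3}) with
$\hat H$ satisfying (H1)--(H6), and let $T>0$. Then there is a
nonconstant symmetric brake orbit of minimal period $T/k$, where $k$ is
odd and $k\le2\hat d+3$.}

\medskip
\noindent{\bf Remark 1.1.} In the notation of \cite{Zh},
$d=i_{L_0}(B_0)+\nu_{L_0}(B_0)$ and
$\hat d=i^{L_0}_{\sqrt{-1}}(B_0)+\nu^{L_0}_{\sqrt{-1}}(B_0)$. To see
this, compare (\ref{3.1}) below with the formulas for $\dim X_m$ in the
proofs of Theorems 1.3 and 1.5 there. The bounds on $k$ in those theorems
are $2d+2n+2$ and $4\hat d+7$ (or $4\hat d+3$ for even $\hat d$), so ours
imply them. The case $d=\hat d=0$, which includes $T\|B_0\|<2\pi$, gives
Corollaries 1.1--1.4 of \cite{Zh}. This remark is not used in the proofs.

\medskip
The idea is as follows. A brake orbit of minimal period $T/k$ consists,
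on $[0,T/2]$, of $k$ arcs with ends on $L_0$. Dilate each arc in space
and time by its own factor, keeping the total time fixed, and translate
the arcs along $L_0$ so that they join again. The duration of an arc is
linear in its factor, while its symplectic area is quadratic. This
produces $k-1$ negative directions for the action, which Lemma 2.1 writes
down explicitly.

The scheme of comparing a lower and an upper bound for the Morse index on
Galerkin spaces is that of \cite{FKW,Liu,Zh}. Rescaling a multiply
covered loop goes back to Clarke and Ekeland \cite{CE}, and the
completion of squares in Lemma 2.1 is a linear form of their duality.
Variations built from the velocity of the orbit occur in \cite{EH} and,
for second order systems, in Long \cite{Lo} and Duan and Wu \cite{DW}.
What we add is the identity (\ref{2.2}), which replaces the iteration
theory, and an existence proof that needs neither truncation nor the
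space $W^{1/2,2}$. Apart from textbook analysis, the only result we quote
is the linking theorem with its Morse index bound (Theorem 3.1), which
\cite{Zh} quotes as well.

Section 2 proves the lower bound for the Morse index. Section 3
constructs a brake orbit with an upper bound. Sections 4 and 5 compare
the two bounds.

\section{The Morse index of an iterated brake orbit}

\subsection{Loop spaces}

Fix $T>0$. The inner product and norm of $L^2(0,T)$ are written
$\<\cdot,\cdot\>$ and $\|\cdot\|$, and integrals without limits are over
$[0,T]$. Let
$$ E=\{z\in W^{1,2}(\R/T\Z,\R^{2n})\mid z(-t)=Nz(t)\},\qquad
 \hat E=\{z\in E\mid z(t+T/2)=-z(t)\}. $$
The form $A(y,z)=\<-J\dot y,z\>$ is symmetric on $E$. The action
functional and its second derivative are
$$ f(z)=\tfrac12A(z,z)-\int H(z)\,dt,\qquad
 f''(y)(z,z)=A(z,z)-\int H''(y)z\cdot z\,dt. $$

For $j\in\Z$ let $E(j)=\{\exp(j\om tJ)b\mid b\in L_0\}$. These spaces are
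$n$-dimensional and mutually orthogonal, and $-J\dot z=j\om z$ on $E(j)$.
Since $NJ=-JN$, a Fourier series $z=\sum_j\exp(j\om tJ)b_j$ satisfies
$z(-t)=Nz(t)$ exactly when all $b_j$ lie in $L_0$. It satisfies
$z(t+T/2)=-z(t)$ exactly when only odd $j$ occur. Set
$$ E_m=\bigoplus_{|j|\le m}E(j),\qquad E_m^-=\bigoplus_{-m\le j<0}E(j),
 \qquad \hat E_m=E_m\cap\hat E,\qquad \hat E_m^-=E_m^-\cap\hat E. $$
The $m$-th Fourier partial sum operator $P_m$ commutes with $J$ and
$d/dt$. It maps $E$ onto $E_m$ and $\hat E$ onto $\hat E_m$.

\subsection{An identity for the second variation}

In the rest of this section $H$ satisfies (H1), (H4), (H5) and $H(0)=0$,
and $x$ is a nonconstant solution of (\ref{1.1})--(\ref{1.2}) with
minimal period $\tau=T/k$. Put
$$ B(t)=H''(x(t))\ge0,\qquad |z|_B^2=\<Bz,z\>,\qquad Q=f''(x). $$
We write $Q(z)$ for $Q(z,z)=A(z,z)-|z|_B^2$. The energy $h=H(x(t))$ is
constant. It is positive, because the zeros of $H$ are minima and hence
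equilibria. By convexity,
\begin{equation}\label{2.1}
 H'(x(t))\cdot x(t)\ge H(x(t))-H(0)=h>0.
\end{equation}
Let $t_j=j\tau/2$ for $j\in\Z$. Then $x(t_j)=x(-t_j)=Nx(t_j)$, so
$x(t_j)\in L_0$.

Let $\Phi$ be the space of continuous odd $T$-periodic functions
$\vp:\R\to\R$ that are affine on every interval $[t_{j-1},t_j]$. Such a
function vanishes at $t_0=0$ and $t_k=T/2$, and its values at
$t_1,\dots,t_{k-1}$ are arbitrary and determine it. Thus $\dim\Phi=k-1$.
For $\vp\in\Phi$, let $\zeta_\vp$ be the primitive of $\dot\vp\,\dot x$
with mean zero on $[0,T]$, and let
$$ \xi_\vp=\vp\,\dot x-\zeta_\vp. $$

\noindent{\bf Lemma 2.1.} {\it The loops $\zeta_\vp$ and $\xi_\vp$ belong
to $E$, and for every $w\in E$,
\begin{equation}\label{2.2}
 Q(\xi_\vp+w)=A(w,w)-|w-\zeta_\vp|_B^2-\int\dot\vp^2\,H'(x)\cdot x\,dt.
\end{equation}
If $x\in\hat E$ and $\vp$ is $T/2$-periodic, then $\xi_\vp\in\hat E$.}

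\smallskip
{\bf Proof.} Write $\zeta=\zeta_\vp$, $\eta=\vp\dot x$ and
$g=\dot\vp\,\dot x$, and let $a_j$ be the slope of $\vp$ on
$[t_{j-1},t_j]$. Since $\vp$ is odd and $\dot x(-t)=-N\dot x(t)$, we have
$\eta\in E$ and $g(-t)=-Ng(t)$. The last relation gives
$\int g\,dt\in L_0^\perp$. On the other hand,
$$ \int g\,dt=\sum_{j=1}^{2k}a_j\big(x(t_j)-x(t_{j-1})\big)\in L_0. $$
So $\int g\,dt=0$ and $\zeta$ is $T$-periodic. As $N\zeta(-t)$ is also a
primitive of $g$ with mean zero, $\zeta\in E$. If $x\in\hat E$ and $\vp$
is $T/2$-periodic, then $\eta\in\hat E$, and $-\zeta(t+T/2)$ is again a
primitive of $g$ with mean zero. Hence $\zeta,\xi_\vp\in\hat E$ in that
case.

Differentiating (\ref{1.1}) gives $-J\ddot x=B\dot x$, and so
$-J\dot\eta-B\eta=-J\dot\zeta$. This means that $Q(\eta,u)=A(\zeta,u)$
for all $u\in E$. In particular
$Q(\eta)=-\int\vp\dot\vp\,J\dot x\cdot\dot x\,dt=0$. Therefore
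$$ Q(\eta+u)=2A(\zeta,u)+A(u,u)-|u|_B^2
 =A(u+\zeta,u+\zeta)-|u|_B^2-A(\zeta,\zeta). $$
Take $u=w-\zeta$. It remains to compute $A(\zeta,\zeta)$.

On $[t_{j-1},t_j]$ we have $\zeta=a_jx+c_j$ with a constant vector $c_j$.
Since $\zeta(0)$ and all $x(t_j)$ lie in $L_0$, induction on $j$ shows
that $c_j\in L_0$. Now
$$ \int_{t_{j-1}}^{t_j}-J\dot\zeta\cdot\zeta\,dt
 =a_j^2\int_{t_{j-1}}^{t_j}H'(x)\cdot x\,dt
 -a_jJ\big(x(t_j)-x(t_{j-1})\big)\cdot c_j, $$
and the last term vanishes because $JL_0\perp L_0$. Summing over
$j=1,\dots,2k$ gives (\ref{2.2}).\hfill\hb

\subsection{The lower bound for the Morse index}

\noindent{\bf Theorem 2.1.} {\it Suppose that $z_m\in E$ converges
uniformly to $x$ along a sequence of integers $m\to\infty$. Then for
large $m$ in this sequence,
\begin{equation}\label{2.3}
 m^-\big(f''(z_m)|_{E_m}\big)\ge\dim E_m^-+r(x)+k-1.
\end{equation}
If $x\in\hat E$, then $k$ is odd and, for large $m$,
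\begin{equation}\label{2.4}
 m^-\big(f''(z_m)|_{\hat E_m}\big)\ge\dim\hat E_m^-+\frac{k-1}{2}.
\end{equation}}

{\bf Proof.} By the definition of $r(x)$, there is an $r(x)$-dimensional
space $K\subset L_0$ of constant loops on which the seminorm $|\cdot|_B$
is a norm. For $(\vp,c,v)\in\Phi\times K\times E_m^-$ put
$$ \sigma^2=\|\dot\vp\|^2+\|c\|^2+\|v\|^2. $$
This vanishes only for the zero triple. Below, constants and $o(1)$ terms
do not depend on the triple, and constants do not depend on $m$.

We have $A(c+v,c+v)=A(v,v)\le-\om\|v\|^2$. So (\ref{2.1}) and (\ref{2.2})
give
$$ -Q(\xi_\vp+c+v)\ge h\|\dot\vp\|^2+\om\|v\|^2+|c+v-\zeta_\vp|_B^2. $$
The right side also controls $\|c\|^2$, since by the triangle inequality
$$ \|c\|\le C|c|_B\le C'\big(|c+v-\zeta_\vp|_B+\|v\|+\|\dot\vp\|\big). $$
Hence $Q(\xi_\vp+c+v)\le-\delta\sigma^2$ for some constant $\delta>0$.

Now let $z=P_m\xi_\vp+c+v\in E_m$ and $e_m=\xi_\vp-P_m\xi_\vp$. Then
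$\|z\|\le C\sigma$. Since $\Phi$ is finite dimensional,
$\|e_m\|_{W^{1,2}}\le o(1)\sigma$ as $m\to\infty$. Moreover $A(z,e_m)=0$,
and $H''(z_m)\to B$ uniformly. Thus for large $m$,
$$ f''(z_m)(z,z)\le Q(z+e_m)+o(1)\sigma^2
 =Q(\xi_\vp+c+v)+o(1)\sigma^2\le-\tfrac12\delta\sigma^2. $$
So the linear map $(\vp,c,v)\mapsto z$ is injective, and $f''(z_m)$ is
negative definite on its image. This proves (\ref{2.3}).

Let $x\in\hat E$. If $k$ were even, then $T/2$ would be a period and
$x=-x$, which is impossible. So $k$ is odd. The $T/2$-periodic elements
of $\Phi$ correspond to the odd functions $j\mapsto\vp(t_j)$ on $\Z/k\Z$,
and they form a space of dimension $(k-1)/2$. Restrict the map above to
these $\vp$, to $c=0$ and to $v\in\hat E_m^-$. By Lemma 2.1 its image
then lies in $\hat E_m$, which proves (\ref{2.4}).\hfill\hb

\medskip
\noindent{\bf Lemma 2.2.} {\it We have $r(x)\ge1$.}

\smallskip
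{\bf Proof.} Write $x=(p,q)$. By (H1), $H''_{22}(x(t))$ is even in $t$.
So if $r(x)=0$, the semipositive matrix $H''_{22}(x(t))$ vanishes for all
$t$. Since $B(t)\ge0$, the last $n$ rows of $B(t)$ vanish too. Then
$\ddot x=JB\dot x$ gives $\ddot p=0$, and $p(0)=p(T)=0$ gives $p\equiv0$.
As $H$ is even in $p$, we get $\dot q=\partial_pH(0,q)=0$. So $x$ is
constant, a contradiction.\hfill\hb

\section{Galerkin approximation and the existence of brake orbits}

We use the finite dimensional case of the linking theorem with the Morse
index bound of \cite{LS,So,Gh}.

\medskip
\noindent{\bf Theorem 3.1.} {\it Let $W=X\oplus Y$ be an orthogonal
splitting of a finite dimensional Euclidean space, and let
$F\in C^2(W,\R)$ satisfy the Palais--Smale condition. Let $e\in Y$ be a
unit vector, let $0<\rho<R$, and put
$D=\{u+se\mid u\in X,\ \|u\|\le R,\ 0\le s\le R\}$. Suppose that $F>0$ on
$\{y\in Y\mid\|y\|=\rho\}$ and that $F\le0$ on the boundary of $D$ in
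$X\oplus\R e$. Then $F$ has a critical point $z$ with
$0<F(z)\le\max_DF$ and $m^-(F''(z))\le\dim X+1$.}

\medskip
The next theorem is the existence result. A reader interested only in
Theorems 1.1 and 1.4 may take $B_0=0$, $\hat H=H$ and $d=\hat d=0$.

\medskip
\noindent{\bf Theorem 3.2.} {\it Let $H$ have the form (\ref{1.3}) with
$\hat H$ satisfying (H1)--(H5). Then there are loops $z_m\in E_m$ which
converge uniformly, along a subsequence, to a nonconstant solution $x$ of
(\ref{1.1})--(\ref{1.2}), and which satisfy
$$ m^-\big(f''(z_m)|_{E_m}\big)\le\dim E_m^-+n+d+1. $$
If (H6) also holds, then one can instead choose $z_m\in\hat E_m$ and
$x\in\hat E$ with
$$ m^-\big(f''(z_m)|_{\hat E_m}\big)\le\dim\hat E_m^-+\hat d+1. $$}

{\bf Proof.} Let $W_m=E_m$ in the first case and $W_m=\hat E_m$ in the
second, with the $L^2$ norm. We take $m$ large throughout.

\smallskip
{\bf Step 1.} {\it The splitting.} Let $L=-J\frac{d}{dt}-B_0$, so that
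$f(z)=\frac12\<Lz,z\>-\int\hat H(z)\,dt$. On $E(0)$ we have $L=-B_0\le0$.
For $j\ge1$, the space $E(j)\oplus E(-j)$ consists of the loops
$(a\sin j\om t,\,b\cos j\om t)$ with $a,b\in\R^n$, and $L$ acts on
$(a,b)$ as the matrix $-M_j$. Let $Y_m$ be spanned by the eigenvectors of
$L$ in $W_m$ with positive eigenvalues, and let $X_m$ be its orthogonal
complement in $W_m$. Counting dimensions gives
\begin{equation}\label{3.1}
 \dim X_m=\dim E_m^-+n+d,\qquad\text{respectively}\qquad
 \dim X_m=\dim\hat E_m^-+\hat d.
\end{equation}
The eigenvalues of $M_j$ have modulus at least $j\om-\|B_0\|$. So there
is a $\kappa>0$, independent of $m$, with $\<Ly,y\>\ge\kappa\|y\|^2$ on
$Y_m$. On $X_m$ we have $\<Lu,u\>\le0$.

\smallskip
{\bf Step 2.} {\it Critical points on $W_m$.} By (H2) there is an
$\alpha>0$ such that, for $y\in\R^{2n}$ with $|y|\ge r_0$,
$$ \hat H(y)\ge\alpha|y|^\mu,\qquad
 H'(y)\cdot y-2H(y)\ge\Big(1-\frac2\mu\Big)\hat H'(y)\cdot y
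 \ge(\mu-2)\alpha|y|^\mu. $$
For all $y$ and all unit vectors $u$, convexity and (H4) give
$\hat H'(y)\cdot(u-y)\le\hat H(u)$. Hence
$|\hat H'(y)|\le\hat H'(y)\cdot y+\max_{|u|=1}\hat H(u)$. Together these
inequalities bound $|y|^2+|H'(y)|$ on $\R^{2n}$ by a multiple of
$H'(y)\cdot y-2H(y)$ plus a constant. Integrating, we get
\begin{equation}\label{3.2}
 \|z\|^2+\|H'(z)\|_{L^1}\le C_1\big(2f(z)-f'(z)z\big)+C_2,
 \qquad\forall z\in E.
\end{equation}
So Palais--Smale sequences of $f|_{W_m}$ are bounded, and $f|_{W_m}$
satisfies the Palais--Smale condition.

Fix a unit vector $e$ which lies in $Y_m$ for all large $m$. Since
$\mu>2$, there is a constant $C_3$ independent of $m$ such that
$$ f(z)\le\tfrac12\<Le,e\>\|z\|^2-\int\hat H(z)\,dt\le C_3-\|z\|^2,
 \qquad\forall z\in X_m\oplus\R e. $$
By (H4), $f\le0$ on $X_m$. By (H3) and the equivalence of norms on $Y_m$,
we have $f>0$ on all small spheres about $0$ in $Y_m$; their radius may
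depend on $m$. Theorem 3.1 with $R^2>C_3$ now gives a critical point
$z_m$ of $f|_{W_m}$ with
$$ 0<f(z_m)\le C_3,\qquad m^-\big(f''(z_m)|_{W_m}\big)\le\dim X_m+1. $$
By (\ref{3.1}) this is the required index bound.

\smallskip
{\bf Step 3.} {\it Convergence.} By (H1), and by (H6) in the second case,
$P_mH'(z_m)$ lies in $W_m$. So the critical point equation reads
\begin{equation}\label{3.3}
 \dot z_m=JP_mH'(z_m).
\end{equation}
By (\ref{3.2}), $\|z_m\|$ and $\|H'(z_m)\|_{L^1}$ are bounded. In
particular the mean values $\bar z_m$ are bounded. Integrating
(\ref{3.3}) term by term gives
$$ z_m(t)=\bar z_m+\frac1\pi\int_0^TS_m\big(\om(t-s)\big)\,JH'(z_m(s))\,ds,
 \qquad S_m(\theta)=\sum_{j=1}^m\frac{\sin j\theta}{j}. $$
It is classical that $|S_m|\le1+\pi$ for all $m$. Indeed, for
$0<\theta\le\pi$ the terms with $j\le1/\theta$ contribute at most $1$,
and by Abel summation the others contribute at most
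$\theta/\sin(\theta/2)\le\pi$.

Thus the $z_m$ are uniformly bounded, and then (\ref{3.3}) bounds
$\|\dot z_m\|$. By the Arzel\`a--Ascoli theorem, a subsequence converges
uniformly to a loop $x$. Along it $P_mH'(z_m)\to H'(x)$ in $L^2$. Hence
$z_m\to x$ in $W^{1,2}$, and $x$ solves (\ref{1.1})--(\ref{1.2}). In the
second case $x\in\hat E$.

\smallskip
{\bf Step 4.} {\it The limit is not constant.} Write $z_m=u_m+y_m$ with
$u_m\in X_m$ and $y_m\in Y_m$. Then $y_m\ne0$, because $f(z_m)>0$. By
convexity, (H4) and the critical point equation,
$$ \int\hat H(2y_m)\,dt\ge\<\hat H'(z_m),2y_m-z_m\>=\<Lz_m,y_m-u_m\>
 =\<Ly_m,y_m\>-\<Lu_m,u_m\>\ge\kappa\|y_m\|^2. $$
By (H3) there is an $\varepsilon>0$ with
$\hat H(2y)\le\frac\kappa2|y|^2$ for $|y|\le\varepsilon$. Therefore
$\|y_m\|_{L^\infty}>\varepsilon$. Now $y_m$ has mean zero, and it is
obtained from $z_m$ by an orthogonal projection in each space
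$E(j)\oplus E(-j)$, on which $\|\dot z\|=j\om\|z\|$. So
$$ \varepsilon<\|y_m\|_{L^\infty}\le\sqrt T\,\|\dot y_m\|
 \le\sqrt T\,\|\dot z_m\|. $$
In the limit $\|\dot x\|\ge\varepsilon/\sqrt T>0$.\hfill\hb

\section{Proof of Theorems 1.1--1.3}

\noindent{\bf Proof of Theorem 1.3.} Let $x_T$ be the solution given by
the first part of Theorem 3.2, and let $T/k$ be its minimal period. The
function $H$ in (\ref{1.3}) satisfies (H1), (H4), (H5) and $H(0)=0$, so
Section 2 applies. Comparing (\ref{2.3}) with Theorem 3.2, we obtain
$$ r(x_T)+k-1\le n+d+1. $$
By Lemma 2.2, $r(x_T)\ge1$.\hfill\hb

\medskip
\noindent{\bf Proof of Theorem 1.1.} Take $B_0=0$ in Theorem 1.3. Then
$d=0$ and $k\le n+2-r(x_T)\le n+1$. If
$\int_0^{T/2}H''_{22}(x_T(t))\,dt>0$, then $r(x_T)=n$ and
$k\le2$.\hfill\hb

\medskip
\noindent{\bf Proof of Theorem 1.2.} Let $x_s$ be the solution with
$x_s(0)=(0,s)$. It is global because $H$ is proper, and
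$x_s(-t)=Nx_s(t)$ by uniqueness. Let $S$ be the set of $s>0$ for which
$x_s$ is periodic with nonzero winding number about the equilibrium $0$.
For $s\in S$ let $\tau(s)$ be the minimal period. On a short transversal
to a nonconstant periodic orbit $H$ is strictly monotone, so the first
return map is the identity. Hence $S$ is open and $\tau$ is continuous.

For large $s$, by (H2), the level set $\{H=h\}$ with $h=H(0,s)$ is a
star-shaped closed curve without equilibria, and it encloses an area
$O(h^{2/\mu})$. Twice this area equals
$\int_0^{\tau(s)}H'(x_s)\cdot x_s\,dt\ge\mu h\tau(s)$. So $S$ has an
unbounded component $(s_0,\infty)$, and $\tau(s)\to0$ as $s\to\infty$. It
remains to show that $\tau$ is unbounded on this component.

Otherwise there are $s_i\downarrow s_0$ with
$\tau(s_i)\to\tau_0<\infty$, and $x_{s_i}\to x_{s_0}$ in $C^1$ on compact
intervals. Suppose that $x_{s_0}$ is not constant. Then $s_0>0$, and
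$\dot x_{s_0}(0)\ne0$ forces $\tau_0>0$. So $x_{s_0}$ is periodic with
nonzero winding number, and $s_0\in S$, which is false. Thus $x_{s_0}$ is
constant and the orbits shrink to a point. This point is $0$, since they
wind about $0$. By (H3), $H'(y)=o(|y|)$, so their angular speed tends
uniformly to zero. Hence $\tau(s_i)\to\infty$, a contradiction.\hfill\hb

\section{Proof of Theorems 1.4--1.5}

\noindent{\bf Proof of Theorem 1.5.} The second part of Theorem 3.2 gives
a nonconstant brake orbit $x_T\in\hat E$. It is symmetric because
$x_T(t+T/2)=-x_T(t)$. Let $T/k$ be its minimal period. By Theorem 2.1,
$k$ is odd, and comparing (\ref{2.4}) with Theorem 3.2 gives
$(k-1)/2\le\hat d+1$.\hfill\hb

\medskip
\noindent{\bf Proof of Theorem 1.4.} Take $B_0=0$ in Theorem 1.5. Then
$\hat d=0$ and $k\in\{1,3\}$.\hfill\hb

\medskip
\noindent{\bf Remark 5.1.} Both inequalities of Theorem 2.1 are sharp.
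Take $n=1$, $H(x)=\frac12|x|^2$ and $T=2\pi k$, and let
$z_m=x=\exp(tJ)b$ with $0\ne b\in L_0$. Then $Q(z)=(j/k-1)\|z\|^2$ on
$E(j)$, so equality holds in (\ref{2.3}) and, for odd $k$, in
(\ref{2.4}). As observed in \cite[Remarks 4.2 and 5.1]{Zh}, the upper
bound for the Morse index alone therefore cannot exclude the periods
$T/2$ and $T/3$.

\end{document}
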